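# Existence and maximal size of charged Einstein-Gauss-Bonnet black holes with charged scalar hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Five-dimensional Einstein-Gauss-Bonnet (EGB) gravity, coupled to a Maxwell field and a scalar field of mass $m$ and charge $q$, has static hairy black holes that have so far been obtained numerically. We prove that they exist for every Gauss-Bonnet coupling $\alpha>0$, every $q,m>0$ and every number of nodes. The critical charge $q_{\rm cr}=m/\sqrt3$ therefore does not limit their existence. It controls their size: for any amplitude of the hair, the horizon radius obeys
$$-12\alpha<\left(\frac{q_{\rm cr}^2}{q^2}-1\right)r_h^2<4\alpha .$$
The constant 4 is optimal, and for $2\alpha m^2>1$ the maximal radius diverges like $|q-q_{\rm cr}|^{-1/2}$ on both sides of $q_{\rm cr}$. We also prove that these black holes cannot tend to boson stars as $r_h\to0$. Finally, for Einstein gravity in $d\ge4$ dimensions, we prove a no-hair theorem above an explicit charge that needs no spatial symmetry.

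## I. Introduction

The no-hair conjecture [1] asserts that a black hole in equilibrium is fixed by its mass, angular momentum and charge. A massive scalar field with harmonic time-dependence evades it around a rotating black hole when its frequency lies at the threshold of superradiance [2].

Static charged black holes have an analogous threshold. Mayo and Bekenstein [3] argued that they carry no charged scalar hair, but their argument omits the mass term at infinity. Hairy solutions with self-interacting scalars were later constructed numerically in four [4, 5] and five [6] dimensions. None was found in Einstein gravity with a mass term alone.

The Gauss-Bonnet term changes this. The charged EGB black holes [7] can be superradiantly unstable [8, 9] (see also [10]), and Grandi and Salazar Landea [9] constructed hairy solutions numerically. Working at $mr_h=1$, they found hair only in part of the $(q,\alpha)$ plane, and in particular only above a minimal charge (see also [11]).

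Brihaye and Hartmann [12] obtained $q_{\rm cr}=m/\sqrt3$ by combining extremality with the localization condition $|\omega|\le m$. They followed the hairy branches numerically on both sides of $q_{\rm cr}$ and observed that these do not reach the boson stars. They also stated a no-hair theorem for $\alpha=0$. Its proof treats the Maxwell and scalar stresses separately and does not use the form of the potential, so it would equally exclude the solutions of [4–6].

We know of no earlier existence proof for the hairy EGB black holes, and of no bound on them that includes backreaction. In this paper we give both. Within $\alpha\ge0$, hair exists in the theory if and only if $\alpha>0$. The critical charge is the only charge at which hairy black holes can be arbitrarily large.

Several tools are borrowed. The near-horizon criterion for scalar clouds is the $AdS_2$ Breitenlohner-Freedman argument of [13]. The existence proof is a shooting argument of the kind used for Yang-Mills hair [14, 15]. One of our comparison functions is a Gauss-Bonnet version of the mass-charge inequality of [16]. Two others are modelled on the radial charges used in Einstein gravity in [17], for which no simple Gauss-Bonnet extension was known [11].

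Section II contains the model and the identities we need. Section III treats the relation to boson stars. In Section IV we discuss first the scalar clouds and then the hairy black holes. Section V concludes, and the no-hair theorem without symmetry is proved in the Appendix.

## II. The model and field equations

We use the conventions of [12], with $16\pi G_5=1$:
$$S=\int d^5x\sqrt{-g}\left[\mathcal R+\alpha\mathcal L_{\rm GB}-|D\Phi|^2-m^2|\Phi|^2-\tfrac14F_{MN}F^{MN}\right],\qquad D_M=\nabla_M-iqA_M .$$
Here $\alpha\ge0$ and $q,m>0$. The Ansatz is
$$ds^2=-b\,dt^2+\frac{dr^2}{f}+r^2d\Omega_3^2,\qquad A_Mdx^M=V\,dt,\qquad \Phi=e^{-i\omega t}\phi(r).$$

By a *black hole* we mean a solution that is smooth on $[r_h,\infty)$ and has the following properties:

- $b$ and $f$ have simple zeros at $r_h$ and are positive for $r>r_h$;
- $b,f\to1$ and $V,\phi\to0$ at infinity;
- the localization condition $|\omega|\le m$ holds.

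It is *hairy* if $\phi\not\equiv0$.

With $b=\sigma^2f$ and $F=1-f$, the field equations [9] follow from the reduced Lagrangian
$$3\sigma\,\partial_r(r^2F+2\alpha F^2)+\sigma r^3\left[\frac{(\omega+qV)^2\phi^2}{b}-f(\partial_r\phi)^2-m^2\phi^2+\frac{(\partial_rV)^2}{2\sigma^2}\right].$$

Theorems will be stated in these units. In the proofs we measure lengths in units of $1/(\sqrt3q)$, measure $\phi$ in units of $\sqrt3$, and set
$$W=\frac{\omega+qV}{\sqrt3\,q},\qquad \mu=\frac{m}{\sqrt3\,q}=\frac{q_{\rm cr}}{q},\qquad a=6\alpha q^2,\qquad \delta=1-\mu^2 .$$
We also put $c=a/r_h^2$, which equals $2\alpha/r_h^2$ in the original units.

A prime denotes the derivative with respect to the proper distance $\ell$ from the horizon. Define
$$R=r'=\sqrt f,\qquad U=\sqrt b,\qquad H=r^3U,\qquad u=\frac{U'}{U},\qquad \theta=\frac{H'}{H}=u+\frac{3R}{r},$$
$$y=\frac WU,\qquad e=\frac{W'}{U},\qquad \mathcal Q=\frac{r^3e}{2},\qquad x=\frac{\mathcal Q}{r^2},\qquad \mathcal M=r^2F+aF^2,$$
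$$A=\frac a{r^2},\qquad P=1+2AF,\qquad \lambda^2=1+A(1+F),$$
$$k^2=y^2-\mu^2,\qquad T=\phi'^2+y^2\phi^2,\qquad p=\phi'^2+k^2\phi^2 .$$
Thus $y$ is the locally measured frequency, $e$ is the electric field, and $\mathcal M,\mathcal Q$ are the mass and charge functions. The quantity $k^2$ can have either sign. The field equations become
$$(H\phi')'=-Hk^2\phi,\qquad \mathcal Q'=r^3y\phi^2,\qquad \mathcal M'=r^3R\left(\tfrac12e^2+T+\mu^2\phi^2\right),\qquad \frac{\sigma'}{\sigma}=\frac{rT}{PR}. \tag{1}$$
They imply
$$PrR'=F-x^2-\tfrac12r^2(T+\mu^2\phi^2),\qquad PrRu=F-x^2+\tfrac12r^2p, \tag{2}$$
$$y'=e-uy,\qquad e'+\theta e=ue+2y\phi^2,\qquad p'=-2\theta\phi'^2+2yy'\phi^2 . \tag{3}$$

Three identities will be used:
$$(H\phi\phi')'=H(\phi'^2-k^2\phi^2),\qquad (Hye)'=H(e^2+2y^2\phi^2), \tag{4}$$
$$(HPu)'=H\left[e^2+(3y^2-\mu^2)\phi^2\right]+4aUFR' . \tag{5}$$
The first two follow directly from (1). For the third, let $Y=\mathcal M-\mathcal Q^2/r^2+\frac12r^4p$. By (2), $Y=r^3RPu+aF^2$, while (1) and (3) give
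$$Y'=r^3R\left[e^2+(3y^2-\mu^2)\phi^2\right]-r^4uT .$$
Since $\sigma'Y=\sigma r^4uT+a\sigma'F^2$, differentiating $HPu=\sigma Y-a\sigma F^2$ yields (5).

The function $\mathcal M$ is nondecreasing and starts from $r_h^2+a$. Hence $F$ never vanishes, $0<F\le1$, and $r^2F\ge r_h^2$. It follows that
$$A\le cF,\qquad 1\le P\le\lambda^2\le1+2c . \tag{6}$$
The definitions also give
$$\lambda^2R^2=1+A-\mathcal M/r^2 . \tag{7}$$

**Horizon conditions.** In the tortoise coordinate $z$, with $dz=d\ell/U$, the function $\psi=r^{3/2}\phi$ satisfies
$$\partial_z^2\psi+\left[W(r_h)^2+O(e^{\epsilon z})\right]\psi=0\qquad (z\to-\infty)$$
for some $\epsilon>0$. A nonzero solution is asymptotic to a nonzero solution of the limiting equation. It can have a finite limit only if $W(r_h)=0$, and that limit is then nonzero.

A hairy black hole therefore has $y=0$ at the horizon, and we may take $\phi(r_h)>0$.

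If $\mathcal Q(r_h)=0$, Gronwall's inequality gives $W\equiv0$. Then $\phi$ increases by (1) and cannot tend to zero. After changing the sign of $W$ if necessary, we may thus assume $\mathcal Q(r_h)>0$. By (1), $W$, $\mathcal Q$, $e$ and $y$ are then positive outside the horizon.

Finally, $R'(0)>0$ and (2) give $x_h:=x(r_h)<1$.

## III. Charged boson stars and small black holes

A boson star is regular at the origin, so $f(0)=1$. The mass gap of the vacuum solutions [7] survives the addition of hair and keeps all black holes away from this behaviour.

**Proposition.** *Every black hole satisfies*
$$f(r)\le\frac{r^2-r_h^2}{r^2+2\alpha}.$$
*For fixed $\alpha>0$, no sequence of black holes with $r_h\to0$ converges pointwise on $r>0$ to a boson star.*

*Proof.* Insert $\mathcal M\ge r_h^2+a$ and $\lambda^2\ge1+A$ in (7). Any pointwise limit obeys $f\le r^2/(r^2+2\alpha)$, which is incompatible with $f(0)=1$. ∎

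This proves, for all branches and node numbers, the disconnection observed numerically in [12].

## IV. Black holes

Our two main results are the following.

**Theorem 1 (existence).** *Let $\alpha,q,m>0$ and let $j\ge0$ be an integer. Suppose that one of these conditions holds:*

*(a) $r_h$ is below a positive threshold depending on $\alpha,q,m,j$;*

*(b) $q\le q_{\rm cr}$ and $\left[3q^2(1+4\alpha/r_h^2)-m^2\right](r_h^2+4\alpha)>1$;*

*(c) $q>q_{\rm cr}$ and $(1-\mu^2)r_h^2<2\alpha-1/m^2$.*

*Then for every sufficiently small $s>0$ there is a hairy black hole with horizon radius $r_h$, $\phi(r_h)=s$ and $|\omega|<m$. Its scalar field has exactly $j$ zeros and decays exponentially.*

**Theorem 2 (no large hairy black holes).** *Let $\alpha\ge0$. Every hairy black hole, whatever its amplitude and number of nodes, satisfies*
$$-12\alpha<(\mu^2-1)\,r_h^2<4\alpha .$$
*In particular, there is none for $\alpha=0$.*

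### A. Scalar clouds on charged EGB black holes

For $\phi\equiv0$ and $\sigma=1$, put $X=r_h^2/r^2$. The solutions of [7], in the gauge $W(r_h)=0$, take the form
$$W=x_h(1-X),\qquad \lambda^2f=(1-X)(1-x_h^2X),\qquad y^2=\frac{x_h^2\lambda^2(1-X)}{1-x_h^2X}. \tag{8}$$
They are extremal for $x_h=1$, and $y\to x_h$ at infinity. A test field obeys
$$\partial_r(r^3f\,\partial_r\chi)+r^3k^2\chi=0 . \tag{9}$$

**Lemma 1.** *Under (a), (b) or (c) there is a value $x_h=x_*\in(0,\min\{1,\mu\})$ for which every solution of (9) has at least $j+1$ zeros in $(r_h,\infty)$.*

*Proof.* (a) Take $x_*=\frac12\min\{1,\mu\}$. On $[2r_h,3r_h]$ we have $\lambda^2\ge a/(9r_h^2)$. Hence (8) gives $f\le9r_h^2/a$ and $y^2\ge x_*^2a/(12r_h^2)$. By Sturm comparison, the number of zeros in this interval grows at least like $1/r_h$ as $r_h\to0$.

(b) For $x_h=1$ and $r\to r_h$,
$$f\sim\frac{4(r-r_h)^2}{r_h^2+2a},\qquad k^2\to1+2c-\mu^2 .$$
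Comparison with the Euler equation gives infinitely many zeros near the horizon if $(1+2c-\mu^2)(r_h^2+2a)>1$. This is condition (b).

(c) For $x_h=\mu<1$, (8) gives
$$k^2=\frac{\mu^2X\left[c(2-f)(1-X)-\delta\right]}{1-\mu^2X},\qquad r^2k^2\to\mu^2(a-\delta r_h^2)\quad(r\to\infty).$$
There are infinitely many zeros at large $r$ if this limit exceeds 1. This is condition (c).

In cases (b) and (c), choose a compact interval in $(r_h,\infty)$ whose interior contains $j+2$ zeros of one solution. These zeros persist when $x_h$ is lowered slightly. Sturm's separation theorem then gives the claim. ∎

### B. Black holes with scalar hair: existence

We now prove Theorem 1. Fix $r_h$ and integrate (1) outwards from
$$\sigma=1,\qquad W=0,\qquad \mathcal Q=x_hr_h^2,\qquad \phi=s,$$
with $x_h\in[0,x_*]$ as the shooting parameter.

**Near the horizon.** We use the following case of Proposition 1 of [15]. A system
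$$\xi\,\partial_\xi v=\xi g_1(\xi,v,w),\qquad \xi\,\partial_\xi w=-w+\xi g_2(\xi,v,w),$$
with $g_1,g_2$ analytic near $(0,v_0,0)$, has a solution with $v(0)=v_0$ and $w(0)=0$ that is analytic in $\xi$ and $v_0$.

Equations (1) have this form with $\xi=r-r_h$, $v=(\sigma,\mathcal Q,\phi)$ and
$$w=\left(\frac{\mathcal M-r_h^2-a}{\xi}-\frac{2\mathcal Q^2}{r_h^3}-r_h^3\mu^2\phi^2,\quad \frac W\xi-\frac{2\sigma\mathcal Q}{r_h^3},\quad \frac{H\phi'}{\xi}-\sigma r_h^3\mu^2\phi\right).$$
Indeed, $f/\xi$ is analytic in these variables. Its horizon value is
$$\frac{2r_h(1-x_h^2)-r_h^3\mu^2s^2}{r_h^2+2a},$$
which is positive for small $s$.

Put $3\kappa^2=\mu^2-x_*^2$. Choose $r_1$ so large that all backgrounds (8) with $x_h\in[0,x_*]$ have $-k^2\ge2\kappa^2$ and $f\ge\frac12$ for $r\ge r_1$. We also take $r_1$ beyond the first $j+1$ zeros of the regular solution $\chi$ of (9) at $x_h=x_*$.

For small $s$, uniformly in $x_h$, the nonlinear solution exists on $[r_h,r_1]$. There the metric and gauge field differ from (8) by $O(s^2)$, and $\phi/s$ is $C^1$-close to the regular solution of (9) with $\chi(r_h)=1$.

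**Far from the horizon.** Let $r_e\in[r_1,\infty]$ be the first radius $r\ge r_1$ at which $\phi\phi'\ge0$. We claim that for small $s$ the solution exists up to $r_e$ and satisfies
$$-k^2\ge\kappa^2,\qquad f\ge\tfrac14,\qquad \tfrac12\le\sigma\le2 . \tag{10}$$

As long as (10) holds and $\phi\phi'<0$, the first identity in (4) gives
$$\int_{r\ge r_1}H(\phi'^2+\kappa^2\phi^2)\,d\ell\le|H\phi\phi'|(r_1)=O(s^2). \tag{11}$$
The four quantities $\mathcal Q$, $\sigma$, $\mathcal M+\mathcal Q^2/r^2$ and $W+\sigma x$ are constant on the backgrounds. The derivatives of the first two are given in (1), and
$$(\mathcal M+\mathcal Q^2/r^2)'=r^3R(T+\mu^2\phi^2)+2xr^3y\phi^2,\qquad (W+\sigma x)'=\sigma'x+\sigma ry\phi^2 .$$
By (11), all four change by $O(s^2)$. They determine $f$ and $y$ by maps that are Lipschitz uniformly in $r\ge r_1$. So (10) holds with a margin, and the claim follows by continuation.

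Suppose that $r_e=\infty$. Then $I=-H\phi\phi'>0$ obeys $I'\le-2\kappa I$. Together with (11), this shows that $\phi$ decays exponentially and that the four quantities converge exponentially. After rescaling $t$ so that $\sigma(\infty)=1$, we have a hairy black hole with finite mass and charge and with $|\omega|<m$.

**Shooting.** Fix a small $s>0$. Let $\nu(x_h)$ be the number of zeros of $\phi$ with $r_h<r\le r_e$. All these zeros are simple.

If $r_e<\infty$, then $\nu$ is constant near that value of $x_h$, and $r_e$ stays finite. To see this, note that $H\phi\phi'$ is strictly increasing wherever $k^2<0$. It is therefore positive at a radius slightly beyond $r_e$. Nearby solutions are also positive there, have the same number of zeros up to that radius, and have none between their own $r_e$ and that radius.

If $r_e=\infty$, nearby solutions have the same number of zeros on $(r_h,r_1]$. They have at most one more, because a further zero forces $r_e<\infty$.

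The disjoint sets
$$\mathcal S_+=\{\nu\ge j+1\},\qquad \mathcal S_-=\{\nu\le j,\ r_e<\infty\}\cup\{\nu\le j-1\}$$
are therefore open in $[0,x_*]$. Lemma 1 gives $x_*\in\mathcal S_+$. For $x_h=0$ we have $W\equiv0$ and $\phi$ increases, so $0\in\mathcal S_-$. By connectedness, some $x_h$ belongs to neither set. It has $r_e=\infty$ and $\nu=j$, which proves Theorem 1. ∎

### C. Black holes with scalar hair: the bound on the radius

Consider now an arbitrary hairy black hole. Near the horizon $y<\mu$, so $\phi'>0$. Since $\phi\to0$, there is a first $\ell_1>0$ with $\phi'(\ell_1)=0$. Integrating the scalar equation over $[0,\ell_1]$ shows that
$$y>\mu\quad\text{somewhere in }(0,\ell_1). \tag{12}$$

**Lemma 2.** *On $[0,\ell_1]$ one has $y<\Lambda:=\max\{\mu,\sqrt{1+2c}\}$.*

*Proof.* Put
$$\beta=x+\lambda R,\qquad S=1+\tfrac12(\Lambda^2-\mu^2)r^2\phi^2 .$$
Equations (7) and (1) give
$$\lambda r(\lambda R)'=1-\lambda^2R^2-x^2-\tfrac12r^2(T+\mu^2\phi^2),\qquad rx'=-2Rx+r^2y\phi^2 .$$
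Hence, using $\lambda\le\Lambda$,
$$\lambda r\beta'=1-\beta^2-\tfrac12r^2\left\{\phi'^2+\left[(y-\lambda)^2+\mu^2-\lambda^2\right]\phi^2\right\}\le S-\beta^2 .$$
On $[0,\ell_1]$ the function $S$ is nondecreasing, so
$$(S-\beta^2)'\ge-\frac{2\beta}{\lambda r}(S-\beta^2).$$
At the horizon $\beta=x_h<1\le S$. Thus $S>\beta^2$ on the whole interval.

Suppose that $y$ first reaches $\Lambda$ at a point of this interval. There $\frac12r^2p\ge S-1$, and (2) gives
$$PrRu\ge S-R^2-x^2>2\lambda xR .$$
This says $Pu>\lambda e$. Since $\lambda\Lambda\ge\lambda^2\ge P$, we obtain $y'=e-\Lambda u<0$. That is impossible at a first crossing. ∎

#### 1. The case $q\le q_{\rm cr}$

If $\mu^2\ge1+2c$, then $\Lambda=\mu$ and Lemma 2 contradicts (12). Therefore $\mu^2-1<2c$, which is the upper bound in Theorem 2. For $\mu\ge1$ it forces $\alpha>0$, and the lower bound is then trivial.

#### 2. The case $q>q_{\rm cr}$

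Now $0<\delta<1$, and the upper bound is trivial. We assume, for a contradiction, that
$$\delta\ge6c , \tag{13}$$
and put $y_1=\sqrt{1+\delta}$. Then $c<\frac16$ and $\Lambda\le1+2c\le1+\delta/3<y_1$.

In this case $y$ can exceed $\mu$. We show that it remains below $y_1$, and that for this reason it cannot return to $\mu$.

**Lemma 3.** *If $y\ge\mu$ on $[\ell_1,\ell_2]$, then $y<y_1$ on $[\ell_1,\ell_2]$.*

*Proof.* Define
$$Z=H\left[Pu-(1-c)ye+\phi\phi'\right]-a\sigma(1-F^2).$$
By (4), (5) and the equation for $\sigma$,
$$Z'=H\left[ce^2+\phi'^2+2cy^2\phi^2-\frac{A(1+F)}{P}\,T\right]\ge0,$$
because $A(1+F)/P\le2c\le1$. At the horizon $Z=r_h^3PU'>0$. Hence $Pu-(1-c)ye>0$ at $\ell_1$.

Next let $\gamma=\frac13(1-R)^2(2+R)$. It satisfies $\gamma'=-FR'$ and $0\le\gamma\le\frac23(1-R)\le\frac23F$. Define
$$J=H\left[Pu-(1-c)ye\right]+4aU\gamma=r^2U\left[Pru-2(1-c)xy+4A\gamma\right].$$
Then $J(\ell_1)>0$, and (4), (5) give
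$$J'=H\left[ce^2+(k^2+2cy^2)\phi^2\right]+4aU\gamma u .$$

We claim that $J'\ge0$ wherever $J\ge0$ and $y\ge\mu$. This is clear if $u\ge0$. If $u<0$, then (2) and $p\ge0$ give $x^2>F$, while $J\ge0$ gives $ru\ge-4A\gamma$. In that case
$$J'\ge4rU\left(cx^2-4A^2\gamma^2\right)\ge4rUcF\left(1-\tfrac{16}{9}c\right)\ge0 .$$
Thus $J>0$ on $[\ell_1,\ell_2]$.

By Lemma 2, $y(\ell_1)<y_1$. Suppose that $y$ first reaches $y_1$ at a point of $[\ell_1,\ell_2]$. There $y'\ge0$, so $ru\le2x/y_1$. Using (2), $p\ge0$ and $P\le y_1$, we find $F-x^2\le2xR$. This means $x\ge1-R$, and so $\gamma\le\frac23x$.

The inequality $J>0$ now gives
$$(1-c)y_1^2<P+\tfrac43cy_1\le1+2c+\tfrac43cy_1 .$$
Consequently
$$\delta<c\left(3+\delta+\tfrac43y_1\right)\le c\left(4+\tfrac43\sqrt2\right)\le6c,$$
contrary to (13). ∎

**Lemma 4.** *Wherever $y\ge\mu$ and $u>0$,*
$$u'+\theta u\le e^2+3cu^2+(3y^2-\mu^2)\phi^2 . \tag{14}$$

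*Proof.* With $N=rRu>0$, identity (5) reads
$$P(u'+\theta u)=e^2+(3y^2-\mu^2)\phi^2+\Gamma,\qquad \Gamma=\frac{4A}{r^2}\left[N\,rR'+F(N+rR')\right].$$
From (2) and $p\ge0$ we have
$$rR'\le N,\qquad P(N+rR')\le2(F-x^2),\qquad F-x^2\le PN .$$
The last inequality implies $F(F-x^2)\le P^2N^2+x^2F$. This is trivial if $F\le x^2$, and otherwise follows from $F(F-x^2)=(F-x^2)^2+x^2(F-x^2)$. Therefore
$$\Gamma\le4A(1+2P)R^2u^2+\frac{P-1}{P}\,e^2 .$$
Now divide by $P\ge1$. We have $(2P-1)/P^2\le1$ and $(1+2P)/P\le3$, and (6) gives $AR^2\le cF(1-F)\le c/4$. This yields (14). ∎

To finish the proof of Theorem 2, define
$$B=y+\frac\delta\mu,\qquad K=Be-u .$$
Then (3) gives
$$(y-\mu)'=yK-e\left(y+\frac1\mu\right)(y-\mu). \tag{15}$$

Consider a point where $K=0$ and $\mu\le y<y_1$. There $u=Be>0$, and (3) and (14) give
$$K'\ge\frac{Be^2}{\mu}\left[\delta-3c(\mu y+\delta)\right]+\left(\mu^2+\frac{2\delta y}{\mu}-y^2\right)\phi^2>0 . \tag{16}$$
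The first bracket is positive by (13), since $\mu y<\sqrt{1-\delta^2}$ implies $\mu y+\delta<2$. The second is at least $\mu^2+2\delta-y_1^2=0$.

By (12), $y$ first reaches $\mu$ at some $\ell_0<\ell_1$. There $K=y'/\mu\ge0$. With (16), it follows that $K>0$ immediately after $\ell_0$.

As long as $K$ remains positive, (15) keeps $y>\mu$, and Lemmas 2 and 3 keep $y<y_1$. Both inequalities would still hold at a first subsequent zero of $K$. By (16) there can be no such zero, so $K>0$ for all $\ell>\ell_0$.

Equation (15) then shows that
$$(y-\mu)\exp\int_{\ell_0}^{\ell}e\left(y+\frac1\mu\right)d\ell$$
is positive and increasing. The exponent is bounded, because $y<y_1$ and $\int_{\ell_0}^\infty e\,d\ell=\int dW/U<\infty$. Hence $\lim_{\ell\to\infty}y>\mu$, that is, $|\omega|>m$.

This contradicts localization. So $\delta<6c$, which is the lower bound in Theorem 2. ∎

#### 3. The behaviour near $q_{\rm cr}$

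Let $r_{\max}$ be the supremum of the horizon radii of hairy black holes at given $\alpha,q,m>0$. It is positive by Theorem 1(a). Condition (b) holds whenever $(\mu^2-1)r_h^2\le4\alpha-1/(3q^2)$. Combining the two theorems gives the following.

**Corollary.**
$$4\alpha-\frac1{3q^2}\le(\mu^2-1)\,r_{\max}^2\le4\alpha\qquad(q<q_{\rm cr}),$$
$$2\alpha-\frac1{m^2}\le(1-\mu^2)\,r_{\max}^2\le12\alpha\qquad(q>q_{\rm cr}).$$
*For $q=q_{\rm cr}$ and $4\alpha m^2\ge1$, hairy black holes exist with every horizon radius and every number of nodes.*

At fixed $\mu>1$, the first line gives $(\mu^2-1)r_{\max}^2/\alpha\to4$ as $\alpha m^2\to\infty$. The constant 4 in Theorem 2 therefore cannot be lowered.

For fixed $\alpha,m$ with $2\alpha m^2>1$, both lower bounds are positive near $q_{\rm cr}$. Hence $r_{\max}$ lies between two positive multiples of $|q-q_{\rm cr}|^{-1/2}$ as $q\to q_{\rm cr}$ from either side.

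## V. Conclusions

We have proved that, for $\alpha\ge0$ and $q,m>0$, the five-dimensional theory has static, spherically symmetric, non-extremal hairy black holes exactly when $\alpha>0$. The minimal charge reported in [9] results from fixing $r_h$, and it disappears when smaller black holes are admitted.

The charge $q_{\rm cr}$ of [12] is critical for the size of the solutions. Away from it, hair of any amplitude requires $r_h^2\lesssim\alpha/|1-\mu^2|$. At $q_{\rm cr}$ itself there is no bound on the size once $4\alpha m^2\ge1$. None of the solutions approaches a boson star as the horizon shrinks.

Some questions remain open. We do not expect the constant 12 to be optimal. Theorem 1 constructs solutions of small amplitude only, so the end points of the branches described in [12] are still known only numerically. We have not studied stability.

## Appendix: A no-hair theorem without spherical symmetry in $d$ dimensions

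Here $\alpha=0$, $d\ge4$, and Newton's constant $G_d$ is restored. Consider a smooth static solution
$$ds^2=-U^2dt^2+g_{ij}dx^idx^j,\qquad A_Mdx^M=V\,dt,\qquad \Phi=e^{-i\omega t}\phi .$$
The spatial manifold is connected and consists of a compact set and an asymptotically flat end. Its boundary is the horizon $U=0$, which may be empty or disconnected, and $U>0$ elsewhere.

We impose the resonance condition $\omega+qV=O(U^2)$ at the horizon. We also assume that $U\to1$ and $V\to0$ at infinity, that $|\omega|<m$, and that $\phi$ and $\nabla\phi$ are square integrable. A result without symmetry for de Sitter asymptotics was obtained by a different method in [18].

**Theorem 3.** *If*
$$q^2\ge8\pi G_d\,m^2\,\frac{d-2}{d-1},$$
*then $\phi\equiv0$. In this range there are neither hairy black holes nor boson stars of any shape.*

*Proof.* Put $n=d-2$ and $\hat q^2=nq^2/[8\pi G_d(n-1)]$. Measure lengths in units of $1/\hat q$ and $|\phi|^2$ in units of $n/(16\pi G_d)$. Set $W=(\omega+qV)/\hat q$ and $\mu=m/\hat q$, and define $y$, $k^2$ and $\delta$ as before. The hypothesis becomes $\sqrt\delta\ge1/n$.

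The $tt$ Einstein equation, Gauss's law and the scalar equation are
$$\Delta U=\frac{|\nabla W|^2}{U}+U(ny^2-\mu^2)|\phi|^2,$$
$$\nabla\cdot\frac{\nabla W}{U}=(n-1)\,y\,|\phi|^2,\qquad \nabla\cdot(U\nabla\phi)=-Uk^2\phi .$$

If $|y|<\mu$ everywhere, multiply the last equation by $\bar\phi$ and integrate. This gives $\phi\equiv0$.

Otherwise, after changing the sign of $W$ if necessary, the set $\mathcal D=\{y\ge\mu\}$ is nonempty. It is compact and disjoint from the horizon, since $y\to0$ there and $|y|\to|\omega|/\hat q<\mu$ at infinity.

Let $C$ be the maximum of $W+Uk/\sqrt\delta$ on $\mathcal D$, where $k\ge0$, and let it be attained at the point $o$. Define
$$\Theta=\frac{\delta(C-W)^2-U^2k^2}{\mu^2}=U^2-W^2-\frac{2\delta C}{\mu^2}W+\frac{\delta C^2}{\mu^2}.$$
The equation $\Theta=0$ is an instance of Weyl's quadratic relation for electrovacuum fields [19].

We have $\Theta(o)=0$ and $\Theta\ge0$ near $o$. Inside $\mathcal D$ this follows from the choice of $C$, and outside it follows from $k^2<0$.

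The field equations give
$$\nabla\cdot\frac{\nabla\Theta}{2U}=\left[Uk^2-\frac{(n-1)\delta\,Cy}{\mu^2}\right]|\phi|^2 . \tag{17}$$
At $o$ we have $C=U(y+k/\sqrt\delta)$ and $y>k$. The bracket there is strictly less than
$$Uk^2\left[1-\frac{(n-1)(\delta+\sqrt\delta)}{1-\delta}\right]=Uk^2\,\frac{1-n\sqrt\delta}{1-\sqrt\delta}\le0 .$$

So $\Theta$ is a nonnegative supersolution near $o$ that vanishes at $o$. By the strong maximum principle it vanishes in a neighbourhood of $o$, and by (17) so does $\phi$. Unique continuation for second-order elliptic equations [20] gives $\phi\equiv0$. ∎

For $d=4$ the threshold in Theorem 3 is $2/\sqrt3$ times the charge at which the Newtonian and Coulomb forces balance. Boson stars have been found numerically slightly above that balance point [21], so some margin of this kind appears to be necessary.
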